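\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\TT{\mathbb T}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\cs{\mathcal S}
\def\DD{\mathcal D}
\def\div{\operatorname{div}}
\def\Cov{\operatorname{Cov}}

\title[Navier--Stokes--Fourier with a virial pressure law]{Global Weak Solutions of the Navier--Stokes--Fourier Equations with a Virial Pressure Law:\\ Lowering the Cold Exponent to the Order of the Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global weak solutions of the periodic Navier--Stokes--Fourier system for the pressure $\rho^\gamma+\vt\sum_{n\le N}B_n(\vt)\rho^n$, which need not be monotone in $\rho$. Bresch, Jabin and Wang required $\gamma>\max(4,2N,d)$, a conductivity growing like $\vt^\alpha$ with $\alpha\ge4$, and a radiative term. In dimension two we reach every $\gamma>N\ge2$ and every $\alpha>1$. In dimension three we reach every $\gamma>N\ge3$ if the viscosities grow linearly in $\vt$ and $\alpha>2$, and every $\gamma>N+1/3$ if they are constant and $\alpha\ge5$. The solutions satisfy the entropy inequality and conserve the total energy. For constant viscosities and a smaller range of $\gamma$, the radiative term can be dropped.
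\end{abstract}

\maketitle

\noindent{\bf AMS Classification numbers:} 35Q30, 35D30, 76N10

\section{Introduction and main result}

The pressure of a real gas is often written as a polynomial in the density $\rho$ whose coefficients depend on the temperature $\vt$. Attraction between molecules makes some coefficients negative. The pressure then decreases with $\rho$ in a range of densities that may be unbounded as $\vt$ varies, and the classical theory of weak solutions does not apply. Bresch, Jabin and Wang \cite{BJW} obtained global weak solutions on $\TT^d$, $d\ge2$, for the truncated virial law
\begin{equation}\label{virial}
P(\rho,\vt)=\rho^\gamma+\sum_{n=0}^N b_n(\vt)\rho^n,\qquad b_n(\vt)=\vt B_n(\vt),
\end{equation}
when $\gamma>\max(4,2N,d)$. The cold pressure $\rho^\gamma$ must therefore have more than twice the degree of the expansion.

The natural range is $\gamma>N$. There the energy controls $\rho^\gamma$, whereas for $\gamma<N$ and $b_N\equiv-1$ it is not even bounded below. In this paper we reach that range in several cases and come close to it in the others.

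Let $\TT^d$ have unit volume, let $B_1$ be constant, and let $c_v\ge0$. The densities of internal energy and of entropy associated with \eqref{virial} are
\begin{equation}\label{geta}
\begin{split}
g=\rho e&=\frac{\rho^\gamma}{\gamma-1}+c_v\rho\vt+\sum_{n\ne1}\frac{b_n-\vt b_n'}{n-1}\,\rho^n,\\
\eta=\rho s&=c_v\rho\log\vt-B_1\rho\log\rho-\sum_{n\ne1}\frac{b_n'}{n-1}\,\rho^n.
\end{split}
\end{equation}
We use the entropy formulation of the Navier--Stokes--Fourier system:
\begin{align}
&\partial_t\rho+\div(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla P=\div\cs,\label{mom}\\
&\partial_t\eta+\div(\eta u)-\div\frac{\kappa(\vt)\nabla\vt}{\vt}\ge\frac{\cs:\nabla u}{\vt}+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt^2},\label{ent}\\
&\int_{\TT^d}\Big(\frac{\rho|u|^2}2+g\Big)(t)\,dx=\mathcal E_0:=\int_{\TT^d}\Big(\frac{|m_0|^2}{2\rho_0}+g(\rho_0,\vt_0)\Big)dx.\label{energy}
\end{align}
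Writing $Du$ for the symmetric gradient, the stress is
\[
\cs=\omega(\vt)\,\cs_0(u),\qquad \cs_0(u)=2\mu Du+\lambda\div u\,{\rm Id},\qquad \mu>0,\quad\lambda+2\mu/d>0.
\]

\noindent{\bf Assumption on the conductivity.} We take $\kappa\in C^1([0,\infty))$ with
\[
C^{-1}(1+\vt^\alpha)\le\kappa(\vt)\le C(1+\vt^\alpha),\qquad\alpha>1.
\]

\noindent{\bf Assumptions on the viscosity.} We assume one of the following. The number $\sigma$ measures how far the velocity may be from $L^2_tH^1_x$.
\begin{itemize}
\item[(V1)] $\omega\equiv1$. We set $\sigma=1/\alpha$.
\item[(V2)] $\omega\equiv1$ and $|P-\rho^\gamma|^2\le C(1+\rho^\gamma+\vt^\alpha)$. We set $\sigma=0$.
\item[(V3)] $\omega\in C^1$, $C^{-1}(1+\vt)\le\omega\le C(1+\vt)$, $d\le3$, $\alpha>2$, and (R) below holds. We set $\sigma=0$.
\end{itemize}

\noindent{\bf Assumptions on the pressure law.} Let $\gamma>1$ and $1\le N\le\gamma$. The functions $b_n$ belong to $C^1([0,\infty))\cap C^3((0,\infty))$. For $n\ge2$ they are concave, that is, $(\vt^2B_n')'\le0$. We distinguish the radiative case (R) from the non-radiative case (NR), and put
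\begin{equation}\label{Nstar}
N_*=\frac{1-\sigma}{1+\sigma}\cdot\frac{\gamma-1}2+\begin{cases}2\gamma/d&\text{in case (R)},\\ \gamma/d&\text{in case (NR)}.\end{cases}
\end{equation}
\begin{itemize}
\item[(R)] Here $N\ge2$, $b_0(0)=b_0'(0)=0$ and $b_0''>0$ on $(0,\infty)$. For some $\beta>1$,
\begin{equation}\label{rad}
b_0''\ge C^{-1}\vt^{\beta-2},\quad b_0'\le C\vt^{\beta-1}\quad(\vt\ge1),\qquad\Big(1-\frac2d\Big)\beta<\frac{\alpha+1}2.
\end{equation}
For $1\le n\le N$ with $n<\gamma$,
\begin{equation}\label{lower}
b_n\ge-C(1+\vt)^{\beta_n},\qquad 0\le\beta_n<\beta\Big(1-\frac n{\min(\gamma,N_*)}\Big).
\end{equation}
If $N=\gamma$, then $b_N\ge0$. If $c_v=0$, then $b_n(0)\ge0$ for all $n$.
\item[(NR)] Here $b_0\equiv0$, $c_v>0$, and every $b_n$ is bounded below.
\end{itemize}
No monotonicity in $\rho$ is required. For example, when $c_v>0$ and $N<\min(\gamma,N_*)$, one may take $B_n=\bar B_n-a_n/\vt$ for $n\ge2$, with $\bar B_n\ge0$ and arbitrary $a_n$.

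\begin{theorem}\label{main}
Under the assumptions above, suppose that
\begin{equation}\label{range}
\frac d\gamma+(d-2)\sigma<2\qquad\text{and}\qquad N<N_*.
\end{equation}
Let $0\le\rho_0\in L^\gamma$ have mass $M_0>0$, let $\vt_0>0$ a.e., and let $m_0=0$ on $\{\rho_0=0\}$. Assume that $\mathcal E_0<\infty$ and $c_v\rho_0\log\vt_0\in L^1$.

Then there is a global weak solution $(\rho,u,\vt)$ with $\rho\ge0$ and $\vt>0$ a.e. That is, \eqref{mass}--\eqref{ent} hold in distributions on $[0,\infty)\times\TT^d$, with locally integrable densities, fluxes and sources and with initial terms $\rho_0$, $m_0$, $\eta(\rho_0,\vt_0)$, and \eqref{energy} holds for a.e.\ $t$. With $p=2/(1+\sigma)$, we have for every $T$
\begin{gather*}
\rho\in C([0,T];L^\gamma_{\rm weak}),\qquad\rho u\in C([0,T];L^{2\gamma/(\gamma+1)}_{\rm weak}),\qquad u\in L^p(0,T;W^{1,p}),\\
\vt^{\alpha/2},\ c_v\log\vt\in L^2(0,T;H^1),\qquad\nabla\log\vt\in L^2((0,T)\times\TT^d).
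\end{gather*}
Moreover $\rho\in L^{\gamma+a}((0,T)\times\TT^d)$ for $a<a_*:=\frac{\gamma-1}{1+\sigma}-\gamma+\frac{2\gamma}d$, with the further restriction $a\le\gamma/d$ in case {\rm(V3)}.
\end{theorem}

Solving \eqref{range} for $\gamma$ gives the following ranges.

\begin{corollary}
Condition \eqref{range} holds in each of these cases.
\begin{enumerate}
\item $d=2$, {\rm(R)}, {\rm(V1)}: all $\alpha>1$ and all $\gamma\ge N\ge2$.
\item $d=3$, {\rm(R)}, {\rm(V3)}: all $\gamma>N\ge3$; also $\gamma=N\ge4$; also $N=2$, $\gamma>15/7$.
\item $d=3$, {\rm(R)}, {\rm(V1)}: $\alpha\ge2$, $\gamma>N$ and
\[
\gamma>\frac{6(\alpha+1)N+3(\alpha-1)}{7\alpha+1}.
\]
This threshold is $(30N+9)/29$ for $\alpha=4$. It is at most $N+1/3$ for $\alpha\ge5$, and at most $N$ if $N\ge4$ and $\alpha\ge(5N-3)/(N-3)$.
\item $d\le3$, {\rm(NR)}, {\rm(V1)}: $\alpha\ge4$ and $\gamma>\max(4,2N)$; also $N=1$, $\alpha\ge3$, $\gamma>15/7$.
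\end{enumerate}
\end{corollary}

When $\gamma=N$, the pressure is a polynomial of degree $N$ in $\rho$, so no higher power is added to the expansion. The exponents $\beta=4$, $\alpha=3$ of black body radiation satisfy \eqref{rad} for $d\le3$, while \cite{BJW} needs $\alpha\ge8$ when $\beta=4$.

\begin{remark}
The setting of \cite{BJW} is included, in every dimension. There $c_v=0$, $\omega\equiv1$ and $2\le\beta\le\alpha/2$, where $\beta$ is their $\gamma_\vt$, and $B_0$ is convex (see their Section~3.3). We read their two general growth bounds on the $B_n$ as applying to $n\ge2$, since for $n=0$ they conflict with the lower bound on $B_0$. These bounds give $b_n\in C^1([0,\infty))$, $b_n(0)=0$ and $|b_n|\le C(1+\vt)^{\beta_n}$ with $\beta_n<\beta(1-2n/\gamma)$. The same holds for $n=1$, and we may assume $N\ge2$, because $\gamma>4$. Hence (V2) and (R) hold, and $N_*>\gamma/2>N$.

Their concavity assumption on the entropy is not needed here, and their energy inequality becomes an equality. One assertion of \cite{BJW} is not recovered: for $c_v=0$ we estimate $\nabla\log\vt$, but not the spatial mean of $\log\vt$.
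\end{remark}

\begin{remark}
We do not obtain all $\gamma>N$ in every three-dimensional case. The remaining gap comes from the entropy flux $\eta u$. It contains $\rho^Nu$, which we can only prove to be integrable when $N<N_*$. We also do not treat laws whose leading coefficient vanishes at $\vt=0$.
\end{remark}

\section{Earlier results on weak solutions}

\noindent{1) \it Barotropic flows.} The theory for monotone pressures is due to Lions \cite{Li} and was extended by Feireisl and his coauthors; see \cite{Fe04}. For $P=\rho^\gamma$ in dimension three, the recent preprints \cite{HPZ} and \cite{LZ} lower the threshold to $\gamma>4/3$ and $\gamma>9/8$. They involve neither temperature nor loss of monotonicity. Feireisl \cite{Fe02} allowed the pressure to decrease on a fixed bounded interval. Bresch and Jabin \cite{BJ} removed that restriction by propagating a weighted modulus of continuity of the density, and \cite{BJW1} extends their method to pressures depending on $(t,x)$.

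\medskip
\noindent{2) \it Heat-conducting flows.} Feireisl \cite{Fe04} treats $P_c(\rho)+\vt P_\vt(\rho)$ without radiation. There $P_\vt$ is nondecreasing and, for $d=3$, grows at most like $\rho^{\gamma/3}$. His formulation uses a thermal energy inequality in place of \eqref{ent}. The formulation \eqref{mass}--\eqref{energy} is that of Feireisl and Novotn\'y \cite{FN}, who assume $\partial_\rho P>0$, radiation, and viscosities growing with $\vt$. Velocities in $W^{1,r}$ with $r<2$ are used in \cite{FN,FNS}.

Existence in the entropy formulation without radiation is described as open in \cite{FLV}. The viscosities there depend on $\vt$, whereas our case (NR) concerns constant viscosities. For the virial law we know of no improvement of \cite{BJW}.

\section{The structure behind the entropy estimate}

\subsection{Inequalities satisfied by the truncated virial law}
Formulas \eqref{geta} give the Gibbs relations
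\begin{equation}\label{gibbs}
\partial_\vt g=\vt\,\partial_\vt\eta,\qquad\rho\,\partial_\rho g-g=P-\vt\,\partial_\vt P,\qquad\eta-\rho\,\partial_\rho\eta=\partial_\vt P,
\end{equation}
and $\partial_\vt g>0$ for $\rho,\vt>0$. Set
\[
\mathsf P=1+\rho^\gamma+\sum_n|b_n|\rho^n,\qquad\mathsf A=1+\vt+b_0(\vt).
\]

\begin{lemma}\label{law}
There are $c,C>0$ and $N'\in[N,\gamma]$ with $1<N'<N_*$ such that
\begin{gather}
|b_n|\le C\mathsf A,\qquad|b_n'|\le C(1+b_0'),\qquad P\ge c\mathsf P-C,\qquad(1+\rho)\,\partial_\rho P\ge-C\mathsf A,\label{L1}\\
c(\rho^\gamma+b_0+c_v\rho\vt)-C\le g\le C\mathsf P+c_v\rho\vt,\label{L2}\\
|\eta|\le C(1+\rho^{N'}+b_0'+c_v\rho|\log\vt|),\qquad\eta+c_v\rho|\log\vt|\le g+C.\label{L3}
\end{gather}
There are also numbers $\delta_k\to0$ such that, for $k$ large, $\rho\ge k$ and all $\vt$,
\begin{equation}\label{L4}
\partial_\rho g\ge\rho^{\gamma-1},\qquad\partial_\rho\eta\le\delta_k\,\partial_\rho g.
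\end{equation}
\end{lemma}

\begin{proof}
Put $\beta_n=0$ in case (NR), and also if $n=\gamma$. In case (R), $1+b_0$ and $1+\vt b_0'-b_0$ are comparable to $(1+\vt)^\beta$, and $1+b_0'$ is comparable to $(1+\vt)^{\beta-1}$. For $1\le n<\gamma$ and any $\delta>0$, Young's inequality gives
\[
(1+\vt)^{\beta_n}(1+\rho)^n\le\delta(\rho^\gamma+b_0)+C_\delta.
\]
For $n\ge1$, concavity gives $b_n\le C(1+\vt)$ and
\[
b_n(0)\le b_n-\vt b_n'\le2b_n(\vt)-b_n(2\vt),\qquad\frac{b_n(2\vt+1)-b_n(\vt)}{\vt+1}\le b_n'(\vt)\le b_n'(0).
\]
Thus $|b_n'|\le C+C(1+\vt)^{\beta_n-1}$, and \eqref{L1}--\eqref{L2} follow.

Take $N'=\gamma$ if $N_*>\gamma$, and $N'$ slightly below $N_*$ otherwise. If $\beta_n>1$, then $\frac{\beta_n-1}{\beta-1}\le\frac{\beta_n}\beta<1-\frac n{N'}$. Young's inequality then gives the first bound in \eqref{L3}.

For $\Theta>0$ and $n\ne1$, the coefficient of $\rho^n$ contributed by the sums in \eqref{geta} to $g-\Theta\eta$ is $(b_n+(\Theta-\vt)b_n')/(n-1)$. It is minimal at $\vt=\Theta$, where it equals $b_n(\Theta)/(n-1)$. Taking $\Theta=1$ and using $\vt-\log\vt\ge|\log\vt|$ gives the second bound in \eqref{L3}. For any fixed $\Theta$ we likewise get $\partial_\rho g-\Theta\,\partial_\rho\eta\ge0$ for large $\rho$, uniformly in $\vt$. Together with $b_n-\vt b_n'\ge b_n(0)$, this proves \eqref{L4}.
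\end{proof}

\subsection{The exponents}
If the dimension is two, the letter $d$ in all exponents, including $N_*$ and $a_*$, stands from now on for a real number slightly larger than $2$. The Sobolev embeddings and our strict inequalities remain valid. Define
\[
\frac1{2^*}=\frac12-\frac1d,\quad\frac1p=\frac{1+\sigma}2,\quad\frac1r=\frac12+\frac\sigma{2^*},\quad\frac1q=\frac1r-\frac1d=\frac{1+\sigma}{2^*},\quad z=\frac{2\gamma}{\gamma+1},
\]
and denote conjugate exponents by primes. We will bound $u$ in $L^p_tW^{1,r}_x\subset L^p_tL^q_x$ and $\rho u$ in $L^\infty_tL^z_x$. Note that $1<p\le r\le2$ and $q\le2^*$. The first condition in \eqref{range} says that $q>z'=2\gamma'$. A computation gives
\begin{equation}\label{expo}
0<a_*=p\gamma\Big(\frac1{z'}-\frac1q\Big)\le\frac{2\gamma}d-1,\qquad N_*=\frac{a_*}{p'}+\begin{cases}\gamma/q'&\text{in case (R)},\\ \gamma/r'&\text{in case (NR)}.\end{cases}
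\end{equation}
We use H\"older's inequality in the form
\begin{equation}\label{holder}
\|F^{A/\ell+\tau B}\|_{L^\ell}\le\Big(\int F^A\Big)^{1/\ell-\tau}\Big(\int F^{A+B}\Big)^\tau,\qquad F\ge1,\quad0\le\tau\le1/\ell.
\end{equation}

\section{The strategy of the construction}

In the {\bf first step} we solve an approximate system classically. The transport velocity is mollified, and mass is absorbed above a density $k$. The absorbed energy is returned as heat, and the equation of state is left unchanged. Related barotropic schemes without diffusion in the continuity equation appear in \cite{CMZ,CMP}.

The {\bf second step} is a compactness theorem. It is used twice: first for fixed $k$, then as $k\to\infty$. The pressure estimate and the effective flux identity follow Lions \cite{Li}, and the argument for the temperature follows \cite{FN}. As in \cite{Fe02}, we derive a linear differential inequality for the defect of $\rho\log\rho$. Its coefficient is only integrable here, so Gronwall's lemma fails. We show instead that the set where the defect is positive carries no mass. This is a qualitative substitute for the weights of \cite{BJ}. Except in case (V2), we never need the thermal pressure to be square integrable, which is the origin of the condition $\gamma>2N$ in \cite{BJW}.

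In the {\bf third step} we pass to the limit. Without radiation, the temperatures may oscillate on the vacuum. Following \cite{Fe04}, we define the limit there through a primitive of $\kappa$. We then recover \eqref{ent} by a chain rule that combines the convexity argument of Alt and Luckhaus \cite{AL} with an elliptic regularization.

\smallskip
Throughout, $J_\delta$ is convolution in $x$ with an even, nonnegative, standard mollifier. The operator $\Delta^{-1}$ acts on the mean-free part, and $\iint$ is the integral over $(0,T)\times\TT^d$. We write $Q(Du)=\cs_0(u):\nabla u$; this is a positive definite quadratic form. We use the commutator lemma of DiPerna and Lions \cite{DL}: if $u\in L^p_tW^{1,r}_x$ and $f\in L^{p'}_tL^{r'}_x$, then
\begin{equation}\label{DL}
\div(uJ_\delta f)-J_\delta\div(uf)\to0\quad\text{in }L^1_{t,x}\text{ as }\delta\to0.
\end{equation}

\section{First step: Solving an approximate system}

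\subsection{The approximate system}
For large integers $k$, choose smooth data with $0<\rho_0^k\le k$ and $\vt_0^k>0$ such that $\rho_0^k\to\rho_0$ in $L^\gamma$, $\vt_0^k\to\vt_0$ a.e., $(\rho_0^k)^{1/2}u_0^k\to m_0/\rho_0^{1/2}$ in $L^2$, and $g$, $\eta$ converge in $L^1$. To do so, truncate $\rho_0$ from above and $\vt_0$ from both sides, and then regularize. Dominated convergence applies to the truncation, because each term in \eqref{geta} is monotone in $\vt$ and integrable at $(\rho_0,\vt_0)$.

Let $\zeta=\zeta_k(\rho)$ be smooth and nondecreasing on $[0,2k)$, zero on $[0,k]$, and unbounded near $2k$. For $0<\eps<1$, put $v=J_\eps u$ and $\omega_\eps=J_\eps\omega(\vt)$, and consider
\begin{align}
&\partial_t\rho+\div(\rho v)=-\rho\zeta,\label{A1}\\
&\partial_t(\rho u)+\textstyle\sum_i\partial_i(\rho v^iu)+\nabla J_\eps P=\div(\omega_\eps\cs_0(u))-\rho\zeta u,\label{A2}\\
&\partial_\vt g\,(\partial_t\vt+v\cdot\nabla\vt)+\vt\,\partial_\vt P\div v=\div(\kappa\nabla\vt)+\omega(\vt)J_\eps Q(Du)+h(t),\label{A3}
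\end{align}
where
\[
h(t)=\frac1k+\int_{\TT^d}\rho\zeta\Big(\frac{|u|^2}2+\partial_\rho g\Big)dx\ \ge\ \frac1k.
\]
By \eqref{gibbs}, classical solutions satisfy
\begin{gather}
\frac d{dt}\int_{\TT^d}\Big(\frac{\rho|u|^2}2+g\Big)dx=\frac1k,\label{AE}\\
\partial_t\eta+\div(\eta v-\kappa\nabla\log\vt)=\kappa|\nabla\log\vt|^2+\frac{\omega J_\eps Q(Du)+h}\vt-\rho\zeta\,\partial_\rho\eta.\label{AS}
\end{gather}

\subsection{Existence and uniform bounds}

\begin{proposition}\label{approx}
For $k$ large and $0<\eps<1$, the system \eqref{A1}--\eqref{A3} has a classical solution on $[0,k]$ with $0<\rho<2k$ and $\vt>0$. For $T\le k$, with $C=C(T)$ independent of $k$ and $\eps$,
\begin{gather}
\sup_{t\le T}\int_{\TT^d}\big(\rho|u|^2+\rho^\gamma+b_0(\vt)+c_v\rho(\vt+|\log\vt|)\big)\le C,\label{B1}\\
\iint\Big(\kappa|\nabla\log\vt|^2+\frac{\omega J_\eps Q(Du)+h}\vt+h+\rho\zeta|\partial_\rho\eta|\Big)\le C,\label{B2}\\
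\iint\rho\zeta\le Ck^{1-\gamma},\qquad\iint\rho\zeta|u|\le Ck^{(1-\gamma)/2},\label{B3}\\
\|\vt^{\alpha/2}\|_{L^2_tH^1_x}+c_v\|\log\vt\|_{L^2_tH^1_x}+\|u\|_{L^p_tW^{1,r}_x}+\|\zeta\|_{L^p_{t,x}}\le C.\label{B4}
\end{gather}
In case {\rm(R)}, $\vt$ is also uniformly bounded in $L^{\alpha+2\beta/d}_{t,x}$.
\end{proposition}

\begin{proof}
{\it Energy and entropy.} Consider a classical solution on a subinterval of $[0,k]$. The bounds in \eqref{B1}, apart from the logarithm, follow from \eqref{AE} and \eqref{L2}. As long as the mass is at least $M_0/2$, they imply
\begin{equation}\label{cold}
|\{x:\vt(t,x)\le C\}|\ge c.
\end{equation}
In case (R) this is Chebyshev's inequality. In case (NR) the set carries mass at least $M_0/4$ for $C$ large, and $\rho$ is bounded in $L^\gamma$.

Hence $h\le C\int h/\vt\,dx$. By \eqref{L4},
\begin{equation}\label{small}
\int_{\TT^d}\rho\zeta\,(\partial_\rho\eta)_+\le\delta_kh,
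\end{equation}
so this term is absorbed when \eqref{AS} is integrated and $k$ is large. With \eqref{L3} we obtain \eqref{B1} and \eqref{B2}. The definition of $h$, \eqref{L4} and the Cauchy--Schwarz inequality then give \eqref{B3}. The constants so far do not depend on $T\le k$. By \eqref{B3}, the mass therefore never reaches $M_0/2$ if $k$ is large.

\smallskip\noindent{\it Temperature and velocity.} The first two bounds in \eqref{B4} follow from \eqref{B1}, \eqref{B2}, \eqref{cold} and Poincar\'e's inequality. In particular $\vt$ is bounded in $L^\alpha_tL_x^{\alpha2^*/2}$. In case (R), interpolation with $L^\infty_tL^\beta_x$ gives the bound in $L^{\alpha+2\beta/d}_{t,x}$.

By \eqref{B2}, $\iint Q(Du)J_\eps(\omega/\vt)\le C$. In case (V3) this bounds $Du$ in $L^2$. In case (V1), Jensen's inequality shows that $Du/(J_\eps\vt)^{1/2}$ is bounded in $L^2$, so $Du$ is bounded in $L^p_tL^r_x$. In case (V2) we use
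\[
\frac d{dt}\int\Big(\frac{\rho|u|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)+\int Q(Du)\le\int(P-\rho^\gamma)\div v,
\]
where $P-\rho^\gamma$ is bounded in $L^2_{t,x}$. In each case Korn's inequality bounds $\nabla u$. The mean of $u$ is controlled by $\int\rho u$ and $\|\nabla u\|_{L^r}$, since $q>\gamma'$.

Finally, $F(\rho)=\rho\int_0^\rho\zeta(\xi)^{p-1}\xi^{-2}d\xi$ vanishes at $t=0$ and satisfies $\rho F'-F=\zeta^{p-1}$. Thus $\frac d{dt}\int F+\int\zeta^p\le\int\zeta^{p-1}|\div v|$, which completes \eqref{B4}.

\smallskip\noindent{\it Local existence.} Let $\mathcal K(\vt)=\int_0^\vt\kappa$ and $w=\mathcal K(\vt)$. Equation \eqref{A3} becomes
\begin{equation}\label{kirch}
\partial_tw+v\cdot\nabla w-\frac\kappa{\partial_\vt g}\Delta w=\frac\kappa{\partial_\vt g}\big(\omega J_\eps Q(Du)+h-\vt\,\partial_\vt P\div v\big).
\end{equation}
Take $(\bar u,\bar w)$, with the prescribed initial values, in a small closed ball of $C^{1/2}([0,t_1]\times\TT^d)$ centered at the data. Solve \eqref{A1} by characteristics with $v=J_\eps\bar u$. Then solve \eqref{A2} and \eqref{kirch} as linear parabolic problems, with $v=J_\eps\bar u$ and $\vt=\mathcal K^{-1}(\bar w)$ in the coefficients and sources. By Schauder's estimates \cite{LSU}, $(u,w)$ is bounded in the Lipschitz norm. For small $t_1$ this defines a continuous compact map of the convex set into itself. Its fixed point is a classical solution.

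\smallskip\noindent{\it Continuation.} Constants may now depend on $k$ and $\eps$. By \eqref{B4}, $v$ is bounded in $L^1_tC^1_x$. Since $\zeta=0$ on $[0,k]$, the density is bounded below. Then \eqref{B1} bounds $u$ in $L^\infty_tL^2_x$ and $\mathsf A$ in $L^\infty_tL^1_x$. Therefore $v$, $J_\eps P$ and $\omega_\eps$ are bounded in $L^\infty_tC^m_x$ for every $m$.

Along characteristics $\zeta\le\|\div v\|_{L^\infty_{t,x}}$. So $\rho$ stays away from $2k$, and all its spatial derivatives are bounded. Energy estimates for the linear system \eqref{A2} bound $u$ and $\partial_tu$ in $L^\infty_tC^m_x$, and $h$ is bounded.

At a spatial maximum with $\vt\ge1$ we have $\partial_t\vt\le C\vt$, because $1+|\partial_\vt P|\le C(1+b_0')\le C\partial_\vt g$ there. At a spatial minimum with $\vt\le1$ we have $\partial_\vt g\,\partial_t\vt\ge1/k-C\vt$. Hence $\vt$ and $1/\vt$ are bounded. Now \eqref{kirch} is uniformly parabolic with bounded coefficients and source. By the Krylov--Safonov theorem \cite{KS}, its bounded solution is uniformly H\"older continuous away from $t=0$. Schauder's estimates then bound $w$ in the norms required to restart the local construction.
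\end{proof}

\section{Second step: Compactness of the temperature and of the density}

We consider sequences $(\rho_j,u_j,\vt_j)$ of these solutions, with parameters $k_j$ and $\eps_j\to0$. Such a sequence is of {\it type I} if $k_j=k$ is fixed. In that case $T=k$, and constants may depend on $k$. It is of {\it type II} if $k_j\to\infty$ and each of its members satisfies
\begin{equation}\label{typeII}
\eps\le k^{-3},\qquad\|J_\eps P-P\|_{L^1((0,k)\times\TT^d)}\le k^{-\gamma}.
\end{equation}
In that case $T$ is arbitrary. Sequences of type II will be obtained from the compactness of those of type I. We pass to subsequences freely, and a bar denotes a weak $L^1$ limit.

\subsection{Extra integrability}

\begin{lemma}\label{press}
Let $0<a<a_*$. In case {\rm(V3)} assume also that $a\le a_3:=\gamma(\frac12-\frac2{\alpha2^*})$. Then, for both types,
\begin{equation}\label{gain}
\iint\mathsf P_j\,(1+\rho_j)^a\le C.
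\end{equation}
\end{lemma}

\begin{proof}
For type I this follows from $\mathsf P\le C\mathsf A$. For type II we drop the index $j$. Choose a $C^1$ function $f(\rho)$, constant for $\rho\ge k$ and comparable to $(1+\rho)^a$ on $[0,2k]$, with $|\rho f'|\le Cf$, all uniformly in $k$. Then $\partial_tf+\div(fv)=(f-\rho f')\div v$. Testing \eqref{A2} with $\phi=\nabla\Delta^{-1}f$ gives
\begin{equation}\label{test}
\begin{split}
\iint J_\eps P\,\Big(f-\int f\Big)={}&\Big[\int\rho u\cdot\phi\Big]_0^T+\iint\rho\zeta u\cdot\phi+\iint\omega_\eps\cs_0(u):\nabla\phi\\
&-\iint\rho u\cdot(\partial_t\phi+v\cdot\nabla\phi).
\end{split}
\end{equation}
Since $a<\gamma$, the mean of $f$ is bounded, and \eqref{typeII} lets us replace $J_\eps P$ by $P$ with a bounded error. Where $\rho$ is bounded, $\mathsf P\le C\mathsf A$. By \eqref{L1}, the left side is thus at least $c\iint\mathsf P(1+\rho)^a-C$.

By \eqref{expo}, $a/\gamma<1/z'+1/d$. As $f$ is bounded in $L^\infty_tL^{\gamma/a}_x$ and $\rho<2k$, Sobolev's inequality gives $\|\phi\|_{L^{z'}}\le C$ and $\|\phi\|_{L^\infty}\le Ck^{(\gamma-1)/2}$. With \eqref{B1} and \eqref{B3}, this bounds the first two terms on the right.

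For the other two, set $X(t)=\int(1+\rho)^{\gamma+a}$ and
\[
\tau=\min\Big(\frac1{p'},\frac a{\gamma+a}\Big),\qquad\frac1\ell=\frac{(1-\tau)a}\gamma,\qquad\iota=p(1-\tau)-1\in[0,1].
\]
Then $\tau\le1/\ell$, and \eqref{holder} gives $\|f\|_{L^\ell}\le CX^\tau$. Also $1/\ell<1/r'$. Indeed, if $\tau<1/p'$, then $1/\ell=\tau<1/r'$. If $\tau=1/p'$, then $1/\ell=a/(p\gamma)<1/2-1/q\le1/r'$. The Calder\'on--Zygmund and Sobolev inequalities therefore give
\[
\|\partial_t\phi+v\cdot\nabla\phi\|_{L^{\ell_1}}\le CX^\tau\|u\|_{W^{1,r}},\qquad\frac1{\ell_1}=\frac1\ell+\frac1q.
\]
Writing $\rho|u|=(\rho^{1/2}|u|)^{1-\iota}|u|^\iota\rho^{(1+\iota)/2}$, we also have
\[
\|\rho u\|_{L^{\ell_2}}\le C\|u\|_{L^q}^\iota,\qquad\frac1{\ell_2}=1-\frac{1+\iota}{z'}+\frac\iota q.
\]
Here $1/\ell_1+1/\ell_2=1-(1-\tau)(a_*-a)/\gamma<1$. So the last term in \eqref{test} is at most
\[
C\int_0^TX^\tau\big(1+\|u\|_{W^{1,r}}\big)^{p(1-\tau)}dt\le C\Big(\int_0^TX\,dt\Big)^\tau.
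\]
If $\omega\equiv1$, the viscous term obeys the same bound, because $1/\ell<1/r'$. In case (V3) it is at most $C\int_0^T\|1+\vt\|_{L^{\alpha2^*/2}}\|\nabla u\|_{L^2}\|f\|_{L^{\gamma/a}}dt\le C$, because $a\le a_3$ and $\alpha>2$. Since $\tau<1$, \eqref{gain} follows.
\end{proof}

\begin{lemma}\label{equi}
For both types, $\mathsf A_j$, $\mathsf P_j$, $g_j$, $\eta_j$ and $\eta_jv_j$ are equi-integrable. For some $\delta>0$, $\rho_j^{1+\delta}$ is bounded in $L^{p'}_tL^{r'}_x$. In case {\rm(NR)} so is $\rho_j^{N+\delta}$.
\end{lemma}

\begin{proof}
The claim for $\mathsf A_j$ follows from $\alpha>1$ and, in case (R), from $\alpha+2\beta/d>\beta$. The claim for $\mathsf P_j$ then follows from \eqref{gain}. For $g_j$ we use \eqref{L2}, noting that $\rho_j\vt_j$ is equi-integrable because $2^*/2>\gamma'$.

We can choose $a$ in Lemma~\ref{press} so that
\[
N'<\frac\gamma{q'}+\frac a{p'},\qquad1<\frac\gamma{r'}+\frac a{p'},\qquad\text{and in case (NR)}\quad N'<\frac\gamma{r'}+\frac a{p'}.
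\]
Indeed, by \eqref{expo} it suffices to take $a$ close to $a_*$, since in case (R) we have $\gamma/r'+a_*/p'\ge N_*/2>1$. If (V3) holds and $a_3<a_*$, take $a=a_3>\gamma/d$ instead. Then $\gamma/q'+a/2>\gamma(\frac12+\frac3{2d})\ge\gamma\ge N'$ and $\gamma/r'=\gamma/2\ge1$.

Inequality \eqref{holder} with $\tau=1/p'$ now gives the bounds in $L^{p'}_tL^{r'}_x$. It also bounds $\rho_j^{N'(1+\delta)}$ in $L^{p'}_tL^{q'}_x$. In case (R), apply it to $F=1+\vt_j$ with $A=\beta$ and $A+B=\alpha+2\beta/d$. By \eqref{rad},
\[
\frac A{q'}+\frac B{p'}=\frac{2\beta}d+\frac\alpha{p'}\ge\frac{2\beta}d+\frac{\alpha-1}2>\beta-1.
\]
So $b_0'(\vt_j)^{1+\delta}$ is bounded in $L^{p'}_tL^{q'}_x$ as well.

In view of \eqref{L3}, it remains to treat $\rho_j\log\vt_j$ and $\rho_jv_j\log\vt_j$ when $c_v>0$. Since $2^*>z'$, the functions $\rho_j(1+|u_j|)\log\vt_j$ are equi-integrable. By \eqref{B2} and $h\ge1/k$, we have $\iint1/\vt\le Ck$, so $\|\log\vt\|_{L^{p'}_{t,x}}\le Ck$. Therefore $\|\rho_j(v_j-u_j)\log\vt_j\|_{L^1}\le Ck_j^2\eps_j\to0$.
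\end{proof}

\subsection{The temperature}
Let $\rho,u,\vt$ be the weak limits of $\rho_j,u_j,\vt_j$. Then also $v_j\rightharpoonup u$. Let $\pi=\pi_{t,x}(d\xi)$ be the Young measure of $\rho_j$.

We use a form of \cite[Lemma 5.1]{Li}. Suppose that $F_j$ and $G_j$ converge weakly in $L^1$, that one of them is bounded in $L^\infty$, that $\partial_tF_j$ is bounded in $L^1_tW^{-1,1}_x$, and that $\nabla G_j$ is bounded in $L^1$. Then
\begin{equation}\label{product}
\overline{FG}=\bar F\,\bar G.
\end{equation}
Indeed, $F_j(G_j-J_\delta G_j)\to0$ in $L^1$ as $\delta\to0$, uniformly in $j$. On the other hand, for smooth $\psi$ and fixed $\delta$, the sequence $J_\delta(\psi F_j)$ is bounded in $W^{1,1}_{t,x}$ and so converges strongly.

\begin{lemma}\label{temp}
In case {\rm(R)}, $\vt_j\to\vt$ a.e. In case {\rm(NR)}, $\vt_j\to\vt$ a.e.\ on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Apply \eqref{product} to $f(\rho_j)$ and $\chi(\vt_j)$, with $f,\chi\in C^1_c([0,\infty))$. It shows that the Young measure of $(\rho_j,\vt_j)$ is a product $\pi\otimes\pi'$. If $c_v>0$, then $\pi'(\{0\})=0$ by \eqref{B4}.

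By \eqref{AS}, Proposition~\ref{approx} and Lemma~\ref{equi}, we may also apply \eqref{product} to $\eta_j$ and $\vt_j/(1+\vt_j)$. Hence the functions $\Theta\mapsto\int\eta(\xi,\Theta)\,\pi(d\xi)$ and $\Theta\mapsto\Theta/(1+\Theta)$ have zero covariance under $\pi'$. Both are strictly increasing in case (R), and also in case (NR) wherever $\rho>0$. At these points $\pi'$ is a Dirac mass.
\end{proof}

On $\{\rho=0\}$ we have $\rho_j\to0$ in $L^1$. So in all cases $P_j-P(\rho_j,\vt)\to0$ in measure.

\subsection{The effective flux}
Put $\nu=2\mu+\lambda>0$.

\begin{lemma}\label{flux}
Let $f\in C^1$, with $f'$ compactly supported in $[0,2k)$ for type I and in $[0,\infty)$ for type II. Then $f_j=f(\rho_j)$ satisfies
\begin{equation}\label{EF}
\big(J_{\eps_j}^2P_j-\nu\,\omega(\vt)\div v_j\big)(f_j-\bar f)\rightharpoonup0\quad\text{in }L^1.
\end{equation}
\end{lemma}

\begin{proof}
Call a quantity negligible if its modulus vanishes on taking $\limsup_j$ and then letting $\delta\to0$. Put $M=J_{\eps_j}(1-J_\delta)$ and $\phi=\nabla\Delta^{-1}Mf_j$. Test \eqref{A2} with $\psi\phi$, where $\psi\in C_c^\infty((0,T)\times\TT^d)$. We have $\|\phi\|_{L^\infty}\le C\delta^{1/2}$, and $\nabla\phi$ is uniformly bounded in $L^\infty_tL^\ell_x$ for all $\ell<\infty$. So every term in which $\phi$ is not differentiated is negligible.

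With $\mathcal R_i=\partial_i\nabla\Delta^{-1}$, we have
\[
\partial_t\phi+v_j\cdot\nabla\phi=\sum_i[v_j^i,\mathcal R_iM]f_j+\nabla\Delta^{-1}MF_j,\qquad|F_j|\le C(1+|\div v_j|),
\]
where $F_j=\partial_tf_j+\div(f_jv_j)$. We claim that its norm in $L^1_tL^{z'}_x$ is negligible. For the last term this follows from the compactness of the embedding $W^{1,r}\subset L^{z'}$.

In the commutator, fix $q_1\in(z',q)$ and split $v_j=J_{\delta'}v_j+(v_j-J_{\delta'}v_j)$. The second part contributes at most $C\|v_j-J_{\delta'}v_j\|_{L^1_tL^{q_1}_x}$, which tends to $0$ with $\delta'$, uniformly in $j$ and $\delta$. For $\eps_j\le\delta$, the symbol of $\mathcal R_iM$ has Lipschitz constant at most $C\delta$. Hence, for $V=J_{\delta'}v_j^i$,
\[
\|[V,\mathcal R_iM]f_j\|_{L^2}\le C\delta\sum_{\xi\in\mathbb Z^d}|\xi||\hat V(\xi)|\le C_{\delta'}\,\delta\,\|v_j\|_{L^1}.
\]
The same commutator is bounded in $L^{q_1}$ by $C\|v_j\|_{L^q}$, and interpolation proves the claim. Since $\rho_ju_j$ is bounded in $L^\infty_tL^z_x$, we conclude that
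\[
\iint\psi\big(J_{\eps_j}P_j\,Mf_j-\omega_{\eps_j}\cs_0(u_j):\nabla\phi\big)\quad\text{is negligible.}
\]

The matrix $\nabla\phi$ is symmetric. For smooth $\tilde\psi$, integration by parts therefore gives
\[
\iint\tilde\psi\,\cs_0(u_j):\nabla\phi=\nu\iint\tilde\psi\div u_j\,Mf_j+O(\delta^{1/2}).
\]
If $\omega\equiv1$, take $\tilde\psi=\psi$. In case (V3), $\omega_{\eps_j}\to\omega(\vt)$ in $L^\alpha$ by Lemma~\ref{temp}. As $\alpha>2$, we may then replace $\psi\omega_{\eps_j}$ by a smooth approximation $\tilde\psi$ of $\psi\omega(\vt)$, with an error that is small uniformly in $\delta$. Moving $J_{\eps_j}$ across a smooth function costs $O(\eps_j)$. Thus
\[
\iint\psi\big(J^2_{\eps_j}P_j-\nu\,\omega(\vt)\div v_j\big)(f_j-J_\delta f_j)\quad\text{is negligible.}
\]
The first bracket is equi-integrable, and $J_\delta f_j\to J_\delta\bar f$ boundedly and in measure. Letting $\delta\to0$ proves \eqref{EF}.
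\end{proof}

\subsection{The density}

\begin{proposition}\label{dens}
For both types, $\rho_j\to\rho$ and $P_j\to P(\rho,\vt)$ in $L^1$.
\end{proposition}

\begin{proof}
Put $R=\overline{\rho\log\rho}$ and
\[
\Lambda=R-\rho\log\rho=\int H(\xi)\,\pi(d\xi)\ge0,\qquad H(\xi)=\int_\rho^\xi\frac{\xi-y}y\,dy,
\]
where the integral formula is used on $\{\rho>0\}$. By Lemma~\ref{equi}, $\rho$ and $R$ belong to $L^{p'}_tL^{r'}_x$, and $\rho_j\div v_j$ is equi-integrable. We first show that
\begin{equation}\label{defect}
\overline{\rho\div v}-\rho\div u\ge-C(1+\rho)\,\mathsf A(\vt)\,\Lambda\qquad\text{on }\{\rho>0\}.
\end{equation}

\noindent{\it Type I.} By uniform approximation on $[0,2k]$, \eqref{EF} holds for $f(\xi)=\xi$. We may replace $P_j$ there by $P(\rho_j,\vt)-P(\rho,\vt)$, whose modulus is at most $C\mathsf A(\vt)|\rho_j-\rho|$. After testing with a smooth $\psi\ge0$ and moving the mollifiers, the pressure term is bounded in modulus by
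\[
C\iint\psi\,\mathsf A(\vt)\big(|\rho_j-\rho|^2+J_{\eps_j}^2|\rho_j-\rho|^2\big)+o(1).
\]
This tends to $2C\iint\psi\,\mathsf A(\vt)\int(\xi-\rho)^2\pi(d\xi)$. Since $(\xi-\rho)^2\le4kH(\xi)$, \eqref{defect} follows.

\smallskip\noindent{\it Type II.} By \eqref{typeII} and \eqref{EF},
\[
\nu\,\omega(\vt)\big(\overline{f\div v}-\bar f\div u\big)=\Cov_\pi\big(P(\xi,\vt),f(\xi)\big).
\]
By \eqref{L1}, $P(\xi,\vt)+C\mathsf A\log(1+\xi)$ is nondecreasing in $\xi$. Two nondecreasing functions have nonnegative covariance. So, for $0\le f'\le1$, the right side is at least $-C\mathsf A\Cov_\pi(\log(1+\xi),\xi)$. Moreover,
\[
(\xi-\rho)\log\frac{1+\xi}{1+\rho}\le2(1+\rho)H(\xi).
\]
For $\xi>\rho$ this follows from Chebyshev's integral inequality. For $\xi<\rho$ it follows from $H\ge(\xi-\rho)^2/(2\rho)$. Letting $f(\xi)\uparrow\xi$ gives \eqref{defect}.

\smallskip\noindent{\it The set $\{\Lambda>0\}$ carries no mass.} By \eqref{product} and truncation, the limit equations are
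\[
\partial_t\rho+\div(\rho u)=-\overline{\rho\zeta},\qquad\partial_tR+\div(Ru)=-\overline{\rho\div v}-\overline{(1+\log\rho)\rho\zeta},
\]
and $\Lambda=0$ initially. For type II the terms containing $\zeta$ vanish, by \eqref{B3}.

Let $\varphi\in C^1_c(\mathbb R;[0,1])$ equal $1$ on $[-1,1]$ and be nondecreasing on $(-\infty,0]$. Put
\[
f(\xi)=\xi\,\varphi(l^{-1}\log\xi),\qquad\chi(\Lambda)=\frac\Lambda{\delta+\Lambda}.
\]
As a function of $(\rho,R)$, the product $f(\rho)\chi(\Lambda)$ has a bounded continuous gradient on the convex set $\{R\ge\rho\log\rho\}$. So \eqref{DL} justifies the chain rule, which gives
\begin{align*}
\frac d{dt}\int f\chi={}&\int\big((f-\rho f')\chi-f\Lambda\chi'\big)\div u-\int f\chi'\big(\overline{\rho\div v}-\rho\div u\big)\\
&-\int f'\chi\,\overline{\rho\zeta}-\int f\chi'\int\xi\zeta(\xi)\log\frac\xi\rho\,\pi(d\xi).
\end{align*}
The second line occurs only for type I, and it is nonpositive for large $l$. Indeed $f'\ge0$ on $[0,2k]$, and the inner integral is at least $\zeta(\rho)\Lambda$ because $\zeta$ is nondecreasing. Since $|f-\rho f'|\le C\rho/l$, \eqref{defect} yields, for a.e.\ $t$,
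\[
\int f(\rho)\chi(\Lambda)(t)\,dx\le\frac Cl\iint\rho|\div u|+C_l\iint\Lambda\chi'(\Lambda)\big(|\div u|+\mathsf A(\vt)\big).
\]
As $\delta\to0$, $\Lambda\chi'(\Lambda)$ tends to $0$ pointwise and boundedly, so the last term vanishes. Letting then $l\to\infty$, we find $\rho\,\mathbf 1_{\{\Lambda>0\}}=0$. Hence $\pi$ is a Dirac mass on $\{\rho>0\}$, and it is trivially one on $\{\rho=0\}$. Lemmas~\ref{equi} and \ref{temp} give the convergence of $P_j$.
\end{proof}

\section{Third step: Passage to the limit and proof of the main result}

\subsection{Mass, momentum and energy}
For each fixed large $k$, Proposition~\ref{dens} gives a sequence $\eps\to0$ along which the pressure converges in $L^1((0,k)\times\TT^d)$. Some member of it satisfies \eqref{typeII}. This produces a sequence of type II, from which we extract diagonally in $T$. Then $\rho_j\to\rho$ a.e.\ and in $L^{p'}_tL^{r'}_x$.

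By Lemmas~\ref{equi} and \ref{temp}, $P_j$, $g_j$ and $\eta_j$ converge in $L^1$ to their values at $(\rho,\vt)$, and $\eta_jv_j\rightharpoonup\eta u$. In case (NR) these limits vanish on $\{\rho=0\}$, whatever the value of $\vt$ there.

By \eqref{A1}, \eqref{A2} and \eqref{B3}, we have $\rho_j\to\rho$ in $C([0,T];L^\gamma_{\rm weak})$ and $\rho_ju_j\to\rho u$ in $C([0,T];L^z_{\rm weak})$. The space $L^z$ embeds compactly in $(W^{1,r})'$. Hence $\rho_ju_j\otimes v_j\to\rho u\otimes u$ and $\rho_j|u_j|^2\to\rho|u|^2$ in distributions. The stress converges weakly to $\omega(\vt)\cs_0(u)$. This proves \eqref{mass} and \eqref{mom}, and \eqref{AE} gives \eqref{energy}. The extra integrability of $\rho$ comes from \eqref{gain}. It remains to prove \eqref{ent} and the stated properties of $\vt$.

\subsection{The entropy inequality with radiation}
Let $U$ be the weak $L^2$ limit of $\nabla\log\vt_j$. Since $\vt_j\to\vt$ a.e., we have $\nabla\log(\vt+\delta)=\frac\vt{\vt+\delta}U$ for $\delta>0$. By Poincar\'e's inequality, for a.e.\ $t$ either $\vt(t)\equiv0$, or $\log\vt(t)\in H^1$ with gradient $U(t)$. Let $Z$ be the set of times of the first kind. If $c_v>0$, then $|Z|=0$ by \eqref{B4}.

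Suppose that $c_v=0$ and $|Z|>0$. Jensen's inequality gives $J_\eps Q(Du)\ge Q(Dv)$, so $Dv_j/\vt_j^{1/2}$ is bounded in $L^2$. Hence $Du=0$ for a.e.\ $t\in Z$, and at these times $u$ equals the constant $\bar u=M_0^{-1}\int m_0$.

For a smooth field $\phi(x)$, the function $t\mapsto\int\rho(u-\bar u)\cdot\phi$ is absolutely continuous and vanishes a.e.\ on $Z$. So its derivative vanishes a.e.\ on $Z$. By \eqref{mass} and \eqref{mom}, this derivative equals $\int P(\rho,0)\div\phi$ there. As $b_n(0)\ge0$, the function $P(\cdot,0)$ is strictly increasing, and so $\rho\equiv M_0$ at these times. Then \eqref{energy} gives
\[
\mathcal E_0=\tfrac12M_0|\bar u|^2+g(M_0,0).
\]
This contradicts Jensen's inequality, because $g(\cdot,0)$ is convex and $g(\rho_0,\vt_0)>g(\rho_0,0)$. Thus $\vt>0$ a.e.\ in both cases.

By Egorov's theorem, $\kappa(\vt_j)^{1/2}\nabla\log\vt_j$ and $(\omega(\vt_j)/\vt_j)^{1/2}Dv_j$ converge weakly in $L^2$ to the corresponding expressions in $(\vt,u)$. Also $\kappa(\vt_j)^{1/2}$ converges strongly in $L^2$, by the bound in $L^{\alpha+2\beta/d}$. So the flux in \eqref{AS} converges, and the production is lower semicontinuous. The negative part of the last term in \eqref{AS} tends to $0$ by \eqref{small}. This proves Theorem~\ref{main} in case (R).

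\subsection{A chain rule in the presence of vacuum}
From now on we assume (NR), so that $\omega\equiv1$ and $N<\gamma$. For $1\le n\le N$, Lemma~\ref{equi} gives $\rho_j^n\to\rho^n$ in $L^{p'}_tL^{r'}_x$, and \eqref{B3} gives $\iint\rho_j^n\zeta\to0$. For functions $A_1,\dots,A_N$ of $(t,x)$, define
\[
\DD[A]=\sum_{n=1}^N\Big(\partial_t(\rho^nA_n)+\div(\rho^nA_nu)+(n-1)\rho^nA_n\div u\Big).
\]
This is the weak form of $\sum\rho^n(\partial_t+u\cdot\nabla)A_n$. We regard it as a distribution on $[0,T)\times\TT^d$ that includes the initial term. Passing to the limit in the equation for $\rho_j^n$ shows that $\DD[A]=0$ when the $A_n$ are constants.

\begin{lemma}\label{chain}
Let $I$ be a compact interval and let $A_n\in C(I)$ be nondecreasing. Let $w\in L^2_tH^1_x$ and a measurable $w_0$ take values in $I$, and let $F\in L^1_{t,x}$. Suppose that $\DD[A(w)]\ge\Delta w+F$, with the initial term evaluated at $w_0$. If $\Phi\ge0$ is Lipschitz and nonincreasing, and $dA_n^\Phi=\Phi\,dA_n$, then in the same sense
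\[
\DD[A^\Phi(w)]\ge\div(\Phi(w)\nabla w)-\Phi'(w)|\nabla w|^2+\Phi(w)F.
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $\Phi\in C^1$ and $\Phi>0>\Phi'$. We may also take the test function to be a product $\chi(t)\psi(x)$ of smooth nonnegative factors. Put $I'=\Phi(I)$ and $y_*=\Phi(w)$.

\smallskip\noindent{\it A variational formula.} Define $\Gamma_n$ on $I'$ by $A_n^\Phi=\Phi A_n+\Gamma_n\circ\Phi$. Then $\Gamma_n'=-A_n\circ\Phi^{-1}$, so $\Gamma_n$ is convex and $C^1$. Extend it affinely to $\mathbb R$ and set
\[
W(t,x,y)=\sum_n\rho^n\big(yA_n(w)+\Gamma_n(y)\big).
\]
This function is convex in $y$. It attains its minimum $\sum\rho^nA_n^\Phi(w)$ at $y=y_*$. Let $W_\delta=J_\delta W$, the convolution being taken at fixed $y$.

We mollify the hypothesis and the equations for $\rho^n$, and use \eqref{DL}. For every Lipschitz function $y(x)$ with values in $I'$, we obtain $\frac d{dt}\int\psi W_\delta(y)\ge\mathcal G_\delta(t,y)$, where
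\[
\mathcal G_\delta(t,y)=\int\Big(W_\delta(y)\,u\cdot\nabla\psi+\psi\,\partial_yW_\delta(y)\,u\cdot\nabla y-\nabla J_\delta w\cdot\nabla(\psi y)+\psi E_\delta(y)\Big)dx.
\]
Here $E_\delta(y)$ is a combination of $y$ and the $\Gamma_n(y)$. As $\delta\to0$, its coefficients converge in $L^1_{t,x}$ to those of
\[
E(y)=yF-\sum_n(n-1)\rho^n\big(yA_n(w)+\Gamma_n(y)\big)\div u.
\]

\noindent{\it Regularizing the minimizer.} Choose smooth functions $\bar y_i(t,x)$ with values in $I'$ and $\|\bar y_i-y_*\|_{L^2}\le1/i$. Then choose $\tau_i>0$, and after that $\delta_i\to0$, such that
\[
i\tau_i\big(1+\|\bar y_i\|_{C^1}\big)\to0,\qquad\iint\sup_{y\in I'}|W_{\delta_i}-W|\le\frac{\tau_i}i.
\]
Let $y_i(t)$ be the unique minimizer in $H^1$, and $\mathcal I_i(t)$ the minimum, of
\[
\mathcal F_i(t,y)=\int\psi W_{\delta_i}(y)+\frac{\tau_i}2\int\big(|\nabla y|^2+i|y-\bar y_i(t)|^2\big).
\]
Projection onto $I'$ does not increase any term, so $y_i$ takes values in $I'$. It solves
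\begin{equation}\label{EL}
\tau_i\Delta y_i=i\tau_i(y_i-\bar y_i)+R_i,\qquad R_i=\psi\,\partial_yW_{\delta_i}(y_i).
\end{equation}
For fixed $i$ the right side is bounded, and hence $\nabla y_i\in L^\infty_{t,x}$.

Comparing $y_i$ with $y_*$ and using $W(y_i)\ge W(y_*)$, we get
\[
\iint\big(|\nabla y_i|^2+i|y_i-\bar y_i|^2\big)\le\iint|\nabla y_*|^2+\frac Ci.
\]
Thus $y_i\to y_*$ strongly in $L^2_tH^1_x$. Since $\partial_yW(y_*)=0$, dominated convergence gives $R_i\to0$ in $L^{p'}_tL^{r'}_x$. By \eqref{EL}, $\tau_i\Delta y_i\to0$ in the same space.

We integrate by parts and use the Gagliardo--Nirenberg inequality $\|\nabla y\|_{L^{2r'}}^2\le C\|y\|_{L^\infty}\|\Delta y\|_{L^{r'}}$. This gives
\[
\tau_i\Big|\int\Delta y_i\,u\cdot\nabla y_i\Big|\le C\tau_i\int|\nabla u||\nabla y_i|^2\le C\|\nabla u\|_{L^r}\|\tau_i\Delta y_i\|_{L^{r'}}.
\]
Integration by parts also gives $|\int(y_i-\bar y_i)\,u\cdot\nabla y_i|\le C(1+\|\bar y_i\|_{C^1})\|u\|_{W^{1,1}}$. Consequently \eqref{EL} implies
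\begin{equation}\label{transport}
\int R_i\,u\cdot\nabla y_i\,dx\to0\quad\text{in }L^1(0,T).
\end{equation}

\noindent{\it Differences in time.} For a.e.\ $t$, and for a.e.\ $t_0<t$ or $t_0=0$, minimality gives
\[
\mathcal I_i(t)-\mathcal I_i(t_0)\ge\mathcal F_i(t,y_i(t))-\mathcal F_i(t_0,y_i(t))\ge\int_{t_0}^t\Big(\mathcal G_{\delta_i}(t',y_i(t))-Ci\tau_i\|\bar y_i\|_{C^1}\Big)dt'.
\]
Take $t_0=(t-\ell)_+$, multiply by $\chi(t)/\ell$, integrate in $t$, and let $\ell\to0$. The right side converges, because each term of $\mathcal G_{\delta_i}$ pairs an integrable function of $(t',x)$ with a bounded function of $(t,x)$. We find, as $i\to\infty$,
\[
-\int_0^T\chi'\mathcal I_i\,dt-\chi(0)\mathcal I_i(0)\ge\int_0^T\chi\,\mathcal G_{\delta_i}(t,y_i(t))\,dt-o(1).
\]
Now $\mathcal I_i\to\int\psi\sum\rho^nA_n^\Phi(w)$ in $L^1(0,T)$, and $\liminf\mathcal I_i(0)\ge\int\psi\sum\rho_0^nA_n^\Phi(w_0)$. On the right we use \eqref{transport} and the strong convergence of $y_i$. The limit is the asserted inequality.
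\end{proof}

\subsection{The entropy inequality without radiation}
Write $\partial_\vt g=\sum_{n\ge1}c_n(\vt)\rho^n$, where $c_1=c_v$ and $c_n=-\vt b_n''/(n-1)\ge0$ for $n\ge2$. For a nonincreasing Lipschitz function $L\ge0$ with compact support in $[0,\infty)$, put
\[
G_n^L(\vt)=\int_1^\vt Lc_n,\qquad K_L(\vt)=\int_0^\vt L\kappa,\qquad\Xi_L(\vt)=\int_0^\vt(-L'\kappa)^{1/2}.
\]
These functions are bounded and eventually constant, so they extend to $\vt=\infty$.

\smallskip\noindent{\it A truncated thermal inequality.} Let $H_l(\vt)=\min(1,(2-\vt/l)_+)$ for $l\in\mathbb N$. Let $w_l$ be the weak $L^2_tH^1_x$ limit of $K_{H_l}(\vt_j)$, and let $D_l$ be the weak $L^2$ limit of $H_l(\vt_j)^{1/2}Dv_j$. The functions $w_l$ increase with $l$ and equal $K_{H_l}(\vt)$ on $\{\rho>0\}$. Since $Dv_j$ is equi-integrable and $\vt_j$ is bounded in $L^1$, we have $D_l\to Du$ in $L^1$.

Multiply \eqref{A3} by $H_l(\vt_j)$, drop the nonnegative terms containing $h$ and $-H_l'$, and let $j\to\infty$. Every term on the left contains a factor $\rho_j^n$ with $n\ge1$, so Lemma~\ref{temp} suffices to identify its limit. We obtain
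\[
\DD[G^{H_l}(\vt)]+H_l(\vt)\,\vt\,\partial_\vt P\div u\ge\Delta w_l+Q(D_l).
\]

\noindent{\it The temperature on the vacuum.} Set $\Theta_l=\mathcal K^{-1}(w_l)$ and redefine
\[
\vt=\lim_{l\to\infty}\Theta_l\in[0,\infty].
\]
This changes $\vt$ only on $\{\rho=0\}$, so it does not affect \eqref{mass}, \eqref{mom} or \eqref{energy}.

Each $G_n^{H_l}$ is a continuous nondecreasing function of $K_{H_l}$. If $L$ is supported in $[0,l]$, where $H_l=1$, then Lemma~\ref{chain} with $\Phi=L\circ\mathcal K^{-1}$ gives
\begin{equation}\label{ren}
\DD[G^L(\vt)]+L(\vt)\,\vt\,\partial_\vt P\div u\ge\Delta K_L(\Theta_l)+|\nabla\Xi_L(\Theta_l)|^2+L(\Theta_l)Q(D_l).
\end{equation}
The left side does not depend on $l$. Since $T$ is arbitrary, test functions of $t$ alone bound $\Xi_L(\Theta_l)$ in $L^2_tH^1_x$. By lower semicontinuity and Fatou's lemma, \eqref{ren} holds with $\vt$ and $Du$ in place of $\Theta_l$ and $D_l$.

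\smallskip\noindent{\it Conclusion.} Take $L=L_m=(\min(m,1/\vt)-1/m)_+$, which increases to $1/\vt$ as $m\to\infty$. Then $G_1^L\to c_v\log\vt$ with $|G_1^L|\le c_v|\log\vt|$. For $n\ge2$, $G_n^L\to(b_n'(1)-b_n'(\vt))/(n-1)$ boundedly.

The function $\rho(1+|u|)|\log\vt|$ is integrable, because on $\{\rho>0\}$ the function $\log\vt$ agrees with the weak $L^2_tH^1_x$ limit of $\log\vt_j$. The proof of Proposition~\ref{dens} also gives $\partial_t(\rho\log\rho)+\div(\rho u\log\rho)=-\rho\div u$. Hence the left side of \eqref{ren} converges to $\partial_t\eta+\div(\eta u)$, including the initial term.

In particular,
\[
\iint\mathbf 1_{\{1/m<\vt<m\}}\,\kappa(\vt)|\nabla\log\vt|^2\le C\qquad\text{uniformly in }m.
\]
By \eqref{B1}, for a.e.\ $t$ we have $|\log\vt|\le C$ on a set of measure at least $c$. Poincar\'e's inequality, applied to the truncations, shows that $\log\vt$ and $\vt^{\alpha/2}$ belong to $L^2_tH^1_x$. So $0<\vt<\infty$ a.e., and $\nabla K_{L_m}(\vt)\to\kappa(\vt)\nabla\log\vt$ in $L^1$. The last two terms of \eqref{ren} converge monotonically to the right side of \eqref{ent}. This completes the proof of Theorem~\ref{main}.\qed

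\end{document}
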